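\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\olC}{\widehat{\mathbb{C}}}
\newcommand{\J}{\mathcal{J}_f}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Post}{\mathrm{Post}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\title{Invariant graphs of rational maps via maximal spines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cui, Gao and Zeng that all high
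iterates of a postcritically finite rational map with non-empty Fatou set have
a finite connected invariant graph through any given finite forward invariant
set. The argument also proves their later theorem on invariant graphs inside
the Julia set of such a map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a rational map $f:\olC\to\olC$ of degree at least two, with Julia set
$\J$. Its \emph{postcritical set} $\Post(f)$ is the closure of the union of the
forward orbits of the critical values, and $f$ is \emph{postcritically finite}
when this set is finite.

A postcritically finite polynomial is described combinatorially by its Hubbard
tree \cite{DH}, and one would like to have invariant graphs for other rational
maps as well. When $\J=\olC$, Bonk--Meyer \cite{BM} and Cannon--Floyd--Parry
\cite{CFP} found an invariant Jordan curve through $\Post(f)$ for every high
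iterate. Gao--Ha\"{\i}ssinsky--Meyer--Zeng \cite{GHMZ} did the same when $\J$
is a Sierpi\'nski carpet; see also Rees \cite{Re}. Floyd--Parry--Pilgrim
\cite{FPP} obtained graphs invariant up to isotopy for iterates of B\"ottcher
expanding maps. The general result for rational maps is due to Cui, Gao and
Zeng \cite[Theorem 1.1]{CGZ1}.

\begin{theorem}\label{thm:main}
Suppose that $f$ is a postcritically finite rational map whose Fatou set is not
empty, and that $P\subseteq\olC$ is a finite set with $\Post(f)\subseteq P$ and
$f(P)\subseteq P$. Then for every sufficiently large $n$ there is a finite
connected graph $G\subseteq\olC$ with $P\subseteq G$ and $f^n(G)\subseteq G$.
\end{theorem}

Two proofs are known, and both are long. The one in \cite{CGZ1} classifies the
boundary points of Fatou domains, builds special arcs and graphs adapted to
this classification, and needs a finiteness theorem for points at which three
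or more internal rays land. The one in \cite{CGZ2} decomposes the map along
maximal Fatou chains, renormalizes or blows up the pieces, and applies
\cite{GHMZ} to some of them. It gives the following stronger statement, from
which Theorem \ref{thm:main} is obtained by adding internal rays
\cite[Theorem 1.1 and Remark 1.1]{CGZ2}.

\begin{theorem}\label{thm:julia}
Let $f$ and $P$ be as in Theorem \ref{thm:main}. Then for every sufficiently
large $n$ there is a finite connected graph $G\subseteq\J$ such that
$P\cap\J\subseteq G$, $f^n(G)\subseteq G$, and no component of $\olC\sm G$
contains two points of $P$.
\end{theorem}

The purpose of this note is to prove both theorems directly. From dynamics we
use only B\"ottcher coordinates, the orbifold metric, and the connectivity and
local connectivity of $\J$. We never need to know how Fatou domains touch.

The overall plan is the one followed in \cite{FJ,BM,Re,CGZ1}: find a copy of a
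graph $G$ in $f^{-n}(G)$, lift it repeatedly, and pass to the limit. The hard
part in \cite{CGZ1} is to find a $G$ that has such a copy. Here this is done by
two observations.

First, let $G\subseteq\J$ contain the points of $P$ in $\J$ and have exactly
one point of $P$ in each face. Radial projection in the faces of $f^{-n}(G)$
retracts $\J$ onto $f^{-n}(G)$, and moves points very little when $n$ is large.
So $f^{-n}(G)$ contains a graph of the same kind close to $G$, which differs
from $G$ only in that some vertices may have split into small trees. Second,
a splitting increases the number of unmarked branch points, and Euler's formula
bounds this number. If we start from a graph for which it is \emph{maximal},
then no vertex can split.

This extremal choice, which appears to be new in this problem, takes the place
of the trivalence assumption in \cite{Re} and of the joint condition in
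\cite{CGZ1}. Comparing a spine with its preimage is a familiar device, used for
instance by D.~Thurston \cite{Th}. The limit is constructed by the usual
lifting of homotopies, as in homotopy shadowing \cite{IS}; we show that it is a
graph by checking that the limit map has connected fibers. Like the earlier
proofs, ours does not say whether one can take $n=1$.

Classical material is collected in \S\ref{sec:pre}. In \S\ref{sec:spines} we
define spines, state three results about them, and deduce Theorems
\ref{thm:main} and \ref{thm:julia}. The three results are proved in
\S\ref{sec:exist}, \S\ref{sec:approx} and \S\ref{sec:limit}, in that order.

\medskip
\noindent\textbf{Notation.} The following conventions hold throughout.
\begin{itemize}
\item $f$ and $P$ are as in Theorem \ref{thm:main}. We put $A:=P\cap\J$ and
$B:=P\sm\J$. Both sets are forward invariant, and $B$ is not empty since it
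contains a superattracting cycle.
\item We conjugate $f$ so that $\infty\in B$, and add repelling cycles to $P$
so that $\#A\geq2$. This does not affect the generality of the two theorems.
\item Distances are Euclidean, $\D(z,r)$ is the open disk with center $z$ and
radius $r$, and $\D:=\D(0,1)$. For a map $u:X\to\C$ with $X\subseteq\C$, we
write $\|u-\id\|:=\sup_{x\in X}|u(x)-x|$. We say that $u$ \emph{fixes} $A$ if
$u(a)=a$ for all $a\in A$.
\item A compact set disjoint from $B$ \emph{separates} $B$ if the points of $B$
lie in pairwise distinct components of its complement in $\olC$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

We use three textbook properties of postcritically finite maps; see
\cite[\S\S9, 17, 19]{Mi} and \cite{DH}, and also \cite[Appendix A]{Mc} for the
last one.

\begin{itemize}
\item[(F1)] $\J$ is a locally connected continuum, hence arcwise connected.
\item[(F2)] Every Fatou domain is eventually mapped into the immediate basin of
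a superattracting cycle. The Fatou domains $U$ have Riemann maps
$\psi_U:\D\to U$, which extend continuously to $\ol\D$ and satisfy
$f(\psi_U(\zeta))=\psi_{f(U)}(\zeta^{\deg f|_U})$.
\item[(F3)] The orbifold metric $\rho(z)|dz|$ has a positive continuous density
on $\C\sm P$, comparable near each $a\in A$ to $|z-a|^{-\kappa}$ for some
$\kappa=\kappa(a)\in[0,1)$. For every compact $K\subseteq\C\sm B$ there is
$\lambda>1$ with $\rho(f(z))|f'(z)|\geq\lambda\rho(z)$ on $f^{-1}(K\sm A)$.
\end{itemize}

By (F2), the only point of $U$ with a finite orbit is $\psi_U(0)$. Hence $\J$
separates $B$.

\subsection{A shrinking lemma}
Call a disk $D=\D(a,r)$ \emph{good} if $a\notin B$ and
$\ol D\cap P\subseteq\{a\}$. Every point of $\C\sm B$ is the center of a good
disk. If $D$ is good and $D'$ is a component of $f^{-n}(D)$, then
$f^n:D'\to D$ is branched at most over the center. It is therefore a power map
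$\zeta\mapsto\zeta^m$ in suitable conformal coordinates.

\begin{lemma}\label{lem:shrink}
Given finitely many good disks, there are $C>0$ and $\lambda>1$ such that
$\diam D'\leq C\lambda^{-n}$ whenever $D$ is one of these disks, $n\geq1$, and
$D'$ is a component of $f^{-n}(D)$.
\end{lemma}

\begin{proof}
Let $K$ be the complement in $\olC$ of the sets $\psi_U(\D(0,s))$, where $U$
ranges over the Fatou domains meeting $B$, and $s$ is so small that $K$
contains the given disks. Then $K$ is a compact subset of $\C\sm B$ and
$f^{-1}(K)\subseteq K$. Take $\lambda$ from (F3), and let $L<\infty$ bound the
$\rho$-lengths of the radii of the disks. Each point of $D'$ is joined to the
unique preimage of the center in $D'$ by a lift of a radial segment. This lift
lies in $K$ and has $\rho$-length at most $L\lambda^{-n}$. Since $\rho$ has a
positive lower bound on $K$, the lemma follows.
\end{proof}

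\subsection{Graphs on the sphere}
A \emph{graph} is a connected subset of $\olC$ that is the union of finitely
many arcs, its \emph{edges}, which meet only at their ends, its
\emph{vertices}. We subdivide edges whenever convenient. The valence of a point
$v$ is written $\val(v)$. Points of valence one are \emph{endpoints}, and
points of valence at least three are \emph{branch points}. A \emph{closed star}
at a point $a$ of a graph is a neighborhood of $a$ in the graph made of
$\val(a)$ short arcs that issue from $a$ and are otherwise disjoint. Removing
the far ends of these arcs, the \emph{tips}, leaves an \emph{open star}.

The \emph{faces} of a graph are the components of its complement. They are
simply connected, and their Riemann maps extend continuously to $\ol\D$ by
Carath\'eodory's theorem. A graph with vertex set $\V$ and edge set $\E$ has
$2-\#\V+\#\E$ faces.

We also use two classical facts of plane topology \cite[\S61]{Ku}.
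\begin{itemize}
\item[(T1)] If a locally connected continuum in $\olC$ separates two points,
then some Jordan curve contained in it separates them.
\item[(T2)] (Janiszewski) Let $X,Y\subseteq\olC$ be compact with $X\cap Y$
connected. If two points are separated by $X\cup Y$, then they are separated by
$X$ or by $Y$.
\end{itemize}

Put $\delta_0:=\dist(\J,B\sm\{\infty\})\in(0,\infty]$.

\begin{lemma}\label{lem:separate}
Let $G\subseteq\J$ be a graph that separates $B$. If $u:G\to\J$ is continuous
and $\|u-\id\|<\delta_0$, then $u(G)$ separates $B$.
\end{lemma}

\begin{proof}
Two given points of $B$ are separated by a Jordan curve $\Gamma\subseteq G$.
The winding numbers of $\Gamma$ about them are different, the winding number
about $\infty$ being zero. The straight-line homotopy from $\Gamma$ to
$u|_\Gamma$ avoids $B$, so the same holds for the loop $u|_\Gamma$.
\end{proof}

\section{Spines and proof of Theorems \ref{thm:main} and
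\ref{thm:julia}}\label{sec:spines}

\begin{definition}
A graph $G\subseteq\J$ is a \emph{spine} if
\begin{itemize}
\item[(S1)] $A\subseteq G$, and every endpoint of $G$ belongs to $A$;
\item[(S2)] every face of $G$ contains exactly one point of $B$.
\end{itemize}
Let $\beta(G)$ be the number of branch points of $G$ that are not in $A$. A
spine $G$ is \emph{maximal} if $\beta(G')\leq\beta(G)$ for every spine $G'$.
\end{definition}

\begin{theorem}[Existence]\label{thm:exist}
There is a maximal spine.
\end{theorem}

\begin{theorem}[Approximation]\label{thm:approx}
Let $G$ be a maximal spine and $\epsilon>0$. For every sufficiently large $n$
there is an embedding $\phi:G\to f^{-n}(G)$ that fixes $A$ and satisfies
$\|\phi-\id\|<\epsilon$.
\end{theorem}

\begin{theorem}[Passing to the limit]\label{thm:limit}
Let $G$ be a spine and $\delta>0$. There are $\epsilon>0$ and $n_0\geq1$ with
the following property. Suppose that $n\geq n_0$ and that
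$\phi:G\to f^{-n}(G)$ is an embedding that fixes $A$ and satisfies
$\|\phi-\id\|<\epsilon$. Then there is a continuous map $h:G\to\J$ fixing $A$
such that $\|h-\id\|<\delta$, the set $h(G)$ is a graph, and
$f^n(h(G))\subseteq h(G)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:julia}]
Take a maximal spine $G$ and $0<\delta<\delta_0$, and let $\epsilon$ be given
by Theorem \ref{thm:limit}. For every large $n$, Theorem \ref{thm:approx}
supplies the embedding that Theorem \ref{thm:limit} requires. The resulting
$f^n$-invariant graph $h(G)\subseteq\J$ contains $A$, and it separates $B$ by
Lemma \ref{lem:separate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each Fatou domain $U$ meeting $B$, the arc $R_U:=\psi_U([0,1])$ joins the
point of $B\cap U$ to $\psi_U(1)\in\J$, and $f(R_U)=R_{f(U)}$. Add the points
$\psi_U(1)$ to $P$. The enlarged set is still finite and forward invariant, so
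Theorem \ref{thm:julia} applies to it. The graph obtained meets each $R_U$
exactly at $\psi_U(1)$, and its union with these finitely many arcs is an
$f^n$-invariant graph containing $P$.
\end{proof}

\section{Existence of maximal spines}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
A graph in $\J$ can be enlarged within $\J$ so as to contain any given point of
$\J$: follow an arc from that point until it first meets the graph. Starting
from any arc in $\J$, we thus obtain a graph $G\subseteq\J$ containing $A$.

We claim that $G$ can be enlarged within $\J$ so as to separate two given
points $b,b'\in B$. By (F1) and (T1), some Jordan curve $\Gamma\subseteq\J$
separates them. Enlarge $G$ so that it contains two points of $\Gamma$. If $b$
and $b'$ still lie in one face, join them by a path $\ell$ in that face. The
components of $\Gamma\sm G$ are open arcs with ends in $G$, and by compactness
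only finitely many of them meet $\ell$. Let $X$ be the union of $G$ with these
arcs, and $Y$ the union of $G$ with the remaining ones. Then $X$ is a graph,
$Y$ is compact, $X\cap Y=G$ and $X\cup Y\supseteq\Gamma$. Since $Y$ misses
$\ell$, it follows from (T2) that $X$ separates $b$ from $b'$. This proves the
claim.

We may therefore assume that $G$ contains $A$ and separates $B$. Make the
points of $A$ vertices, and replace $G$ by a minimal connected union of its
edges with these two properties. Then no endpoint lies outside $A$, since its
edge could be removed. If some face contained no point of $B$, there would be
an edge with this face on one side and a different face on the other. Deleting
the interior of that edge would keep the graph connected and merge only these
two faces, contrary to minimality. Hence $G$ is a spine.

Finally, every spine has $\#B$ faces, so that
\[
\sum_{v\in\V}(\val(v)-2)=2(\#\E-\#\V)=2\,\#B-4 .
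\]
The only negative terms come from endpoints, and there are at most $\#A$ of
those. Thus $\beta\leq\#A+2\,\#B-4$ for all spines, and $\beta$ attains its
maximum.
\end{proof}

\section{Approximating a spine in its preimages}\label{sec:approx}

\subsection{Radial retractions}

\begin{lemma}\label{lem:retract}
Let $G$ be a spine. Then each $f^{-n}(G)$ is a graph, and there are continuous
maps $r_n:\J\to f^{-n}(G)$ fixing $A$ such that $\|r_n-\id\|\to0$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
For each face $V$ of $G$, choose a Riemann map $\sigma_V:\D\to V$ with
$\sigma_V(0)\in B$. This is the only point of $P$ in $V$. Hence each component
$W$ of $f^{-n}(V)$ has a Riemann map $\sigma_W$ with
\begin{equation}\label{eq:power}
f^n(\sigma_W(\zeta))=\sigma_V(\zeta^m)
\end{equation}
for some $m\geq1$. The set $f^{-n}(G)$ is a finite union of arcs meeting only
at their ends, and it is connected because all the $W$ are simply connected. So
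it is a graph, and the maps $\sigma_W$ extend continuously to $\ol\D$.

Note that $\sigma_W(0)\notin\J$. Let $r_n$ be the identity on $f^{-n}(G)$,
which contains $A$, and put
\[
r_n(\sigma_W(\zeta)):=\sigma_W(\zeta/|\zeta|)\qquad
\text{for }\zeta\in\ol\D\text{ with }\sigma_W(\zeta)\in\J .
\]
The definitions agree when $|\zeta|=1$. The map $r_n$ is continuous on each of
the finitely many compact sets $\J\cap\ol W$, and hence on $\J$.

Choose $s\in(0,1)$ such that no $\sigma_V(\D(0,s))$ meets $\J$. The compact set
$\bigcup_V\sigma_V(\{s\leq|\zeta|\leq1\})$ misses $B$, so it is covered by
finitely many good disks. By uniform continuity there is an $N$ such that every
path $\sigma_V([s,1]e^{i\theta})$ can be cut into $N$ subpaths, each lying in
one of these disks. If $z\in\J\cap W$, then $f^n(z)\in\J$. So by
\eqref{eq:power} the radial path from $z$ to $r_n(z)$ is a lift under $f^n$ of
a part of such a path. Lemma \ref{lem:shrink} gives
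$|r_n(z)-z|\leq NC\lambda^{-n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}

\begin{proof}
We may assume $\epsilon<\delta_0$. Subdivide $G$ so that $A\subseteq\V$ and all
edges have diameter less than $\epsilon/3$. In the interior of each edge $e$
choose an arc $M_e$ and a point $m_e\in M_e$. For $v\in\V$, let $S_v$ be the
closure of the component of $G\sm\bigcup_eM_e$ containing $v$. Among the
continua $S_v$ and $M_e$, the only pairs that intersect are the pairs $S_v,M_e$
with $v\in e$. By Lemma \ref{lem:retract}, for all large $n$ the same is true
of their images under $r:=r_n$, and $\|r-\id\|<\epsilon/3$. Fix such an $n$.

\smallskip
\noindent\textbf{Step 1.} \emph{Replace each vertex by a tree.}
Let $e$ be an edge with ends $v$ and $w$. The set $r(M_e)$ contains an arc that
joins the disjoint sets $r(S_v)$ and $r(S_w)$ and meets them only at its ends.
Cut this arc at an interior point $m_e'$, and attach the two halves to $r(S_v)$
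and $r(S_w)$ respectively. After this is done for all edges, each $r(S_v)$ has
grown to a subcontinuum $X_v$ of the graph $f^{-n}(G)$, so $X_v$ is itself a
graph. By construction:
\begin{itemize}
\item the points $m'_e$ with $v\in e$ are endpoints of $X_v$;
\item for $v\neq w$, the set $X_v\cap X_w$ consists of the points $m'_e$ for
which $e$ joins $v$ and $w$;
\item $X_v\subseteq\D(v,2\epsilon/3)$;
\item if $v\in A$, then $v=r(v)\in X_v$, and $v$ is none of the points $m'_e$.
\end{itemize}
Let $T_v\subseteq X_v$ be a minimal tree containing the points $m'_e$ with
$v\in e$, and also $v$ if $v\in A$. By (S1), at least two points are
prescribed. The endpoints of $T_v$ are these points $m'_e$ and, only if
$v\in A$, possibly $v$. Moreover $T_v\cap A=\{v\}\cap A$. Put
\[
G':=\bigcup_{v\in\V}T_v\subseteq f^{-n}(G).
\]

\noindent\textbf{Step 2.} \emph{Define $\phi$.}
We choose a point $v'\in T_v$ for each vertex $v$. If $v\in A$, let $v':=v$. If
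$v\notin A$, then $T_v$ has exactly $\val(v)\geq2$ endpoints. Let $v'$ be a
branch point of $T_v$ when $\val(v)\geq3$, and an interior point of the arc
$T_v$ when $\val(v)=2$.

For each edge $e$ and each end $v$ of $e$, let $\phi$ map the part of $e$ from
$v$ to $m_e$ homeomorphically onto the arc $[v',m'_e]$ of $T_v$, with
$\phi(v)=v'$. This defines a continuous surjection $\phi:G\to G'$ that fixes
$A$ and satisfies $\|\phi-\id\|<\epsilon$.

\smallskip
\noindent\textbf{Step 3.} \emph{Use maximality.}
The graph $G'$ lies in $\J$ and satisfies (S1). It consists of $\#\V$ trees
glued in pairs at $\#\E$ points, so it has the same Euler characteristic as
$G$, and thus $\#B$ faces. It separates $B$ by Lemma \ref{lem:separate}.
Therefore $G'$ is a spine.

As $v$ ranges over the branch points of $G$ outside $A$, the points $v'$ are
$\beta(G)$ distinct branch points of $G'$ outside $A$. For any vertex $v$, a
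branch point of $T_v$ other than $v'$ would be one more. Since
$\beta(G')\leq\beta(G)$, there is no such point. Consequently the arcs
$[v',m'_e]$ in $T_v$ meet only at $v'$, and $\phi$ is injective.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

\subsection{A small homotopy}
We shall lift families of maps $h_t:G\to\C$ with the following property:
\begin{equation}\label{eq:rel}
h_t\text{ fixes }A,\qquad h_t(G\sm A)\cap P=\emptyset .
\end{equation}

\begin{lemma}\label{lem:homotopy}
Let $G$ be a spine and $\eta>0$. There is $\epsilon>0$ such that, for every
embedding $\phi:G\to\J$ that fixes $A$ and satisfies $\|\phi-\id\|<\epsilon$,
there is a homotopy $(h_t)_{0\leq t\leq1}$ from $h_0=\id$ to $h_1=\phi$
satisfying \eqref{eq:rel} and $\|h_t-\id\|<\eta$ for all $t$.
\end{lemma}

\begin{proof}
Take $r<\eta/3$ such that the disks $\D(a,2r)$, $a\in A$, are good and
disjoint, and choose a closed star $S_a\subseteq\D(a,r)$ at each $a\in A$. Let
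$Y$ be the closure of $G\sm\bigcup_aS_a$. It meets the stars in the finite set
$Z$ of their tips. Fix $0<\eta'<\min\{\eta,\dist(Y,P\sm\{\infty\})\}$, and let
$\epsilon<\min\{r,\eta'\}$.

The set $S_a\sm\{a\}$ is a disjoint union of half-open arcs on which
$\phi\neq a$. So we can write $\phi(x)-a=(x-a)e^{u(x)}$ there, with $u$
continuous and given by the principal logarithm at the tips. Put
\[
h_t(x):=a+(x-a)e^{tu(x)}\quad\text{for }x\in S_a\sm\{a\},\qquad h_t(a):=a .
\]
The number $|h_t(x)-a|$ lies between $|x-a|$ and $|\phi(x)-a|$. Hence this
homotopy is continuous on $S_a\times[0,1]$, keeps $S_a\sm\{a\}$ inside
$\D(a,2r)\sm\{a\}$, and moves points by less than $3r<\eta$.

If $\epsilon$ is small enough, then $u$ is so close to $0$ on $Z$ that
$|h_t(x)-x|\leq\eta'$ for $x\in Z$. The function $h_t(x)-x$ is now prescribed
on $(Y\times\{0,1\})\cup(Z\times[0,1])$, where its modulus is at most $\eta'$.
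By Tietze's theorem it extends continuously to $Y\times[0,1]$ with the same
bound. By the choice of $\eta'$, the sets $h_t(Y)$ then miss $P$.
\end{proof}

\subsection{The invariant graph}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We first choose the constants. For each $a\in G$, take a good disk $D$ centered
at $a$, an open star $S\subseteq D$ at $a$, and an open set $O\subseteq D$ with
$O\cap G=S$. Select finitely many such triples $(D_i,S_i,O_i)$ so that the
$O_i$ cover $G$. After decreasing $\delta$, we may assume that
\begin{itemize}
\item[(i)] each disk $\D(x,3\delta)$ with $x\in G$ lies in some $O_i$;
\item[(ii)] each edge of $G$ has diameter greater than $2\delta$.
\end{itemize}
Let $C$ and $\lambda$ be given by Lemma \ref{lem:shrink} for the disks $D_i$.
Choose $n_0$ with $\sum_{k\geq1}C\lambda^{-kn_0}<\delta/2$, and let $\epsilon$
be given by Lemma \ref{lem:homotopy} for $\eta=\delta/2$.

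Now let $n$ and $\phi$ be as in the theorem, and let $(h_t)_{0\leq t\leq1}$ be
the homotopy of Lemma \ref{lem:homotopy}. Put
\[
F:=f^n,\qquad g:=F\circ\phi:G\to G .
\]
Note that $g(A)\subseteq A$.

\smallskip
\noindent\textbf{Step 1.} \emph{Lift the homotopy.}
We extend $h_t$ continuously to all $t\geq0$ so that \eqref{eq:rel} holds and
\begin{equation}\label{eq:lift}
F\circ h_{t+1}=h_t\circ g .
\end{equation}
Suppose that $h_t$ is defined for $t\leq k$, where $k\geq1$, and that
$F\circ h_k=h_{k-1}\circ g$; this is the case for $k=1$. For $x\in G$, define
the path $t\mapsto h_{t+1}(x)$, $k-1\leq t\leq k$, to be the lift under $F$ of
$t\mapsto h_t(g(x))$ that starts at $h_k(x)$. If $g(x)\notin A$, then the path
being lifted avoids $P$, so the lift exists, is unique, and avoids $P$. If
$g(x)\in A$, then the path and its lift are constant. Thus \eqref{eq:rel}
persists.

The extension is continuous where $g(x)\notin A$, by the homotopy lifting
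property of coverings. Suppose that $g(x_0)\in A$. For $x$ close to $x_0$, the
path being lifted stays in an arbitrarily small disk about $g(x_0)$. Its lift
then stays in the component of the preimage of this disk that contains
$h_k(x_0)$, and this component is arbitrarily small too. So the extension is
continuous everywhere.

Iterating \eqref{eq:lift} gives
\begin{equation}\label{eq:iterate}
F^k\circ h_{t+k}=h_t\circ g^k,\qquad\text{and in particular}\qquad
h_k(G)\subseteq F^{-k}(G)\subseteq\J ,
\end{equation}
for all integers $k\geq1$. Moreover, each $h_k$ is injective. This holds for
$h_1=\phi$. Assume it for $h_k$, and let $h_{k+1}(x)=h_{k+1}(y)$. Then
$g(x)=g(y)$ by \eqref{eq:lift}. So the paths $h_t(x)$ and $h_t(y)$,
$k\leq t\leq k+1$, are lifts of one path, which is constant or avoids $P$, and
they end at the same point. They therefore coincide, which gives
$h_k(x)=h_k(y)$ and $x=y$.

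\smallskip
\noindent\textbf{Step 2.} \emph{Pass to the limit.}
By (i), the path $h_t(g^k(x))$, $0\leq t\leq1$, lies in some $D_i$. By
\eqref{eq:iterate} and Lemma \ref{lem:shrink}, the path $h_t(x)$,
$k\leq t\leq k+1$, has diameter at most $C\lambda^{-kn}$ for $k\geq1$. Hence
$h_t$ converges uniformly, as $t\to\infty$, to a continuous map
$h=h_\infty:G\to\J$ fixing $A$, and
\begin{equation}\label{eq:close}
\|h_t-\id\|<\delta\qquad\text{for all }t\in[0,\infty].
\end{equation}
From \eqref{eq:lift} we get $F\circ h=h\circ g$, so $F(h(G))\subseteq h(G)$. It
remains to prove that $h(G)$ is a graph.

\smallskip
\noindent\textbf{Step 3.} \emph{If $x\neq y$ and $h(x)=h(y)$, then $h$ is
constant on some arc in $G$ from $x$ to $y$.}
Put $z:=h(x)=h(y)$ and fix $k\geq1$. The paths $h_t(g^k(x))$ and $h_t(g^k(y))$,
$0\leq t\leq\infty$, both end at $F^k(z)$. By \eqref{eq:close} they lie in
$\D(g^k(x),3\delta)$, and hence in a single $O_i$. In particular, their
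starting points belong to $O_i\cap G=S_i$. Their lifts $h_{t+k}(x)$ and
$h_{t+k}(y)$ both end at $z$, so they lie in the component $D'$ of
$F^{-k}(D_i)$ containing $z$. Therefore
\[
h_k(x),\,h_k(y)\in S':=D'\cap F^{-k}(S_i).
\]

The set $S'$ is open in the graph $F^{-k}(G)$. Since $F^k:D'\to D_i$ is a power
map, $S'$ consists of the point over the center of $D_i$ and finitely many
disjoint open arcs issuing from that point. These open arcs miss $A$, because
$F^k(A)\subseteq A$ and $D_i$ is good. On the other hand, $h_k$ is an embedding
that fixes $A$, so by (S1) the graph $h_k(G)\subseteq F^{-k}(G)$ has all its
endpoints in $A$. It follows that $h_k(G)$ contains the closure of each of
these open arcs that it meets. Thus $h_k(G)\cap S'$ is arcwise connected.

Consequently there is an arc $I_k\subseteq G$ from $x$ to $y$ with
$h_k(I_k)\subseteq D'$, and so $\diam h_k(I_k)\leq C\lambda^{-kn}$. The graph
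$G$ contains only finitely many arcs from $x$ to $y$, so one arc $I$ equals
$I_k$ for infinitely many $k$. Letting $k\to\infty$ along these values, we get
$\diam h(I)=0$.

\smallskip
\noindent\textbf{Step 4.} \emph{The set $h(G)$ is a graph.}
By (ii) and \eqref{eq:close}, $h$ is not constant on any edge. So an arc $I$
given by Step 3 contains no whole edge.

If $x$ and $y$ lie on one edge $e$, this forces $I\subseteq e$. Hence $h|_e$ is
a non-constant map with connected fibers, and $h(e)$ is an arc whose ends are
the images of the ends of $e$. If $x\in e$ and $y\in e'$ for distinct edges $e$
and $e'$, then $I$ contains an end of $e$ and an end of $e'$, so $h(x)$ is an
end of both $h(e)$ and $h(e')$. The same conclusion is clear when $x=y$. Thus
the connected set $h(G)$ is the union of the finitely many arcs $h(e)$, and
these meet only at their ends.
\end{proof}

\end{document}
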